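# Generalized weights and Betti numbers beyond modular supports and principal ideal rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorla and Ravagnani proved that the generalized weights of a code over a finite commutative ring are the minimal shifts in the free resolution of a monomial ideal $I_C$. They assume that the support is modular, and that the ring is a principal ideal ring or the code is semisimple. We remove the second assumption, and we replace the first by a necessary and sufficient condition. We then show that, after multiplying each generator by one extra variable, their theorem holds for every support. For every ring, support and code, the same construction gives one monomial ideal whose Betti numbers determine the weight enumerator and the generalized weights of Gorla and Salizzoni.

## 1. Introduction

### 1.1 Setting

Let $R$ be a finite commutative ring with Jacobson radical $J$. We write $\lambda$ for composition length and PIR for principal ideal ring. A *code* is a submodule $C\subseteq R^n$. Its socle is $\operatorname{soc}C=\{v\in C: Jv=0\}$, and $C$ is *semisimple* if $C=\operatorname{soc}C$. Put $M(C)=\lambda(C/JC)$. By Nakayama's lemma, this is the invariant of [GR, Definition 1.3].

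Order $\mathbb N^u$ componentwise, with join $\vee$, and put $|a|=\sum_i a_i$. A *support* is a map $\sigma:R^n\to\mathbb N^u$ such that
$$\sigma(v)=0\iff v=0,\qquad \sigma(cv)\le\sigma(v)\ \ (c\in R),\qquad \sigma(v+w)\le\sigma(v)\vee\sigma(w).$$
It is *modular* if, whenever $0\ne\sigma(v)_i\le\sigma(w)_i$, there is $c\in R$ with $\sigma(v+cw)_i<\sigma(v)_i$.

For a code $D$ let $\sigma(D)=\bigvee_{v\in D}\sigma(v)$. For $r\ge1$ define
$$d_r(C)=\min\{|\sigma(D)|: D\subseteq C,\ M(D)\ge r\},\qquad \bar d_r(C)=\min\{|\sigma(D)|: D\subseteq C,\ \lambda(D)\ge r\},$$
where $D$ runs over subcodes and $\min\emptyset=\infty$. For $r\le M(C)$, the $d_r$ are the generalized weights of Gorla and Ravagnani [GR, Lemma 2.12(4)]. The $\bar d_r$ were introduced in this setting by Gorla and Salizzoni [GS]. The two agree for semisimple codes.

Fix a field $K$ and let $S=K[x_1,\dots,x_u]$. For $C\neq0$ put
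$$I_C=(x^{\sigma(v)}:0\ne v\in C)\subseteq S.$$
A *lifting* of $I_C$ is an ideal
$$L=(x^{\sigma(v)}y^{\varphi(v)}:0\ne v\in C)\subseteq T=S[y_1,\dots,y_m],$$
where $\varphi:C\setminus\{0\}\to\mathbb N^m$ is any map. The case $m=0$ is $I_C$ itself. Write
$$\beta_{r,(a,c)}(L)=\dim_K\operatorname{Tor}^T_r(T/L,K)_{(a,c)},\qquad \beta_{r,a}(L)=\sum_{c\in\mathbb N^m}\beta_{r,(a,c)}(L).$$
The *$r$-th minimal shift* is $b_r(L)=\min\{|a|:\beta_{r,a}(L)\ne0\}$. It is finite exactly when $r\le\operatorname{pd}T/L$.

### 1.2 Known results

Johnsen and Verdure [JV] proved $b_r(I_C)=d_r(C)$ for the Hamming support over a field. To my knowledge, the most general result of this kind is the following.

**Theorem GR** [GR, Theorem 4.4]. *Assume that*

* *(H1) $\sigma$ is modular, and*
* *(H2) $R$ is a PIR or $C$ is semisimple.*

*Then $\operatorname{pd}S/I_C=M(C)$, and $b_r(I_C)=d_r(C)$ for $1\le r\le M(C)$.*

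An example in [GR] shows that the conclusion can fail without (H1), even over $\mathbb F_2$.

Johnsen, Pratihar and Verdure [JPV] proved an analogue for rank-metric codes that are linear over the extension field. Johnsen, Roksvold and Verdure [JRV] obtained the Hamming weight enumerator from the Betti numbers of a family of ideals, one for each elongation of the matroid. This was extended to demimatroids in [MVV]. Gorla and Salizzoni [GS] observe that $I_C$ often does not determine the weight enumerator, and they use latroids instead.

### 1.3 New results

Throughout, $C\ne0$. The first theorem removes (H2).

**Theorem A.** *Let $R$ be any finite commutative ring, $\sigma$ a modular support, and $C$ any code. Then $b_r(I_C)=d_r(C)$ for all $r\ge1$. The ring $S/I_C$ is Cohen–Macaulay, and*
$$\operatorname{pd}S/I_C=\lambda(\operatorname{soc}C)=\max_{D\subseteq C}M(D).$$
*This number equals $M(C)$ for all codes $C\subseteq R^n$ if and only if $R$ is a PIR.*

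Many rings that are not PIRs carry modular supports; see Section 7.

The second theorem determines exactly when $I_C$ computes the weights. It uses two definitions.

* A code $C$ is **socle-bounded** if $M(D)\le\lambda(\operatorname{soc}D)$ for all subcodes $D$. Each of (H1) and (H2) implies this on its own (Lemma 3).
* A semisimple code $D$ with $\lambda(D)=r$ is **systematic** if it contains $v_1,\dots,v_r$ with $\sigma(v_j)\not\le\bigvee_{h\ne j}\sigma(v_h)$ for all $j$.

**Theorem B.** *Let $R$, $\sigma$ and $C$ be arbitrary, and put $k=\lambda(\operatorname{soc}C)$.*

1. *For all $r$ we have $b_r(I_C)\ge d_r(\operatorname{soc}C)\ge d_r(C)$. In particular $\operatorname{pd}S/I_C\le k$.*
2. *The following are equivalent:*
   * *(a) $b_r(I_C)=d_r(\operatorname{soc}C)$ for all $r$;*
   * *(b) $\operatorname{pd}S/I_C=k$;*
   * *(c) $\operatorname{soc}C$ is systematic.*

   *In particular, under (H2), the conclusion of Theorem GR holds if and only if $\operatorname{soc}C$ is systematic.*
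3. *The equality $b_r(I_C)=d_r(C)$ holds for all codes $C\subseteq R^n$ and all $r\le M(C)$ if and only if $R^n$ is socle-bounded and $\operatorname{soc}R^n$ is systematic.*

The third theorem needs no hypothesis on the support. Choose any composition series $0=C_0\subset C_1\subset\dots\subset C_m=C$, and put $q_j=|C_j/C_{j-1}|$. The *pivot* of a nonzero $v\in C$ is $p(v)=\min\{j:v\in C_j\}$. The **pivot ideal** is the lifting
$$P_C=(x^{\sigma(v)}y_{p(v)}:0\ne v\in C)\subseteq T=S[y_1,\dots,y_m].$$

**Theorem C.** *Let $R$, $\sigma$ and $C$ be arbitrary.*

1. *We have $\operatorname{pd}T/P_C=\lambda(C)$ and $b_r(P_C)=\bar d_r(C)$ for all $r$. More precisely, the sets $\{a:\beta_{r,a}(P_C)\ne0\}$ and $\{\sigma(D):D\subseteq C,\ \lambda(D)\ge r\}$ have the same minimal elements.*
2. *If $C$ is socle-bounded, then $b_r(P_{\operatorname{soc}C})=d_r(C)$ for all $r$. In particular, Theorem GR holds without (H1) when $I_C$ is replaced by $P_{\operatorname{soc}C}$.*
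3. *The Betti numbers of $P_C$ determine the support enumerator, and hence the weight enumerator:*
$$\sum_{v\in C}x^{\sigma(v)}=\sum_{r\ge 0}\sum_{a,c}(-1)^r\beta_{r,(a,c)}(P_C)\,x^a\prod_{j=1}^m(1-q_j)^{c_j}.$$
4. *If $\sigma$ is modular and $C$ is semisimple, the composition series can be chosen so that $\beta_{r,a}(P_C)=\beta_{r,a}(I_C)$ for all $r$ and $a$.*

By part 4, in the classical setting the Betti numbers of $P_C$ are those of $I_C$, refined by an extra grading. Theorem C is sharp in two ways.

**Theorem D.**

1. *There is a support on $R^n$ such that, whenever $\lambda(C)\ge2$, any lifting $L$ of $I_C$ with $b_r(L)=\bar d_r(C)$ for all $r$ uses at least $\lambda(C)$ extra variables.*
2. *Suppose that $R$ is Frobenius (each local factor has simple socle) and is not a PIR. Then there are a support and a code $C\subseteq R$ with $M(C)\ge2$ such that no lifting $L$ of $I_C$ satisfies $b_2(L)=d_2(C)$.*

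**Sources of ideas.** Passing to the socle and using generators in echelon form come from [GR]. The condition defining systematic codes is Alesandroni's dominance condition for monomials [Al]. Marking the least element of each circuit by a new variable appears in work of Ardila and Boocher [AB], and for the Hamming support Theorem C(4) is close to their result on Betti numbers. The count in Theorem C(3) is in the spirit of Greene's theorem [Gr].

The proofs use only standard facts on Koszul complexes and Hilbert series [MS]. They do not use Theorem GR.

## 2. Socle-bounded and systematic codes

For $a\in\mathbb N^u$ and $1\le i\le u$, put
$$C(a)=\{v\in C:\sigma(v)\le a\},\qquad Z_i=\{v\in R^n:\sigma(v)_i=0\}.$$
These are submodules, and $\bigcap_iZ_i=0$. A module is *uniserial* if its submodules form a chain.

**Lemma 1.** *We always have $I_C=I_{\operatorname{soc}C}$. If $C$ is socle-bounded, then $d_r(C)=d_r(\operatorname{soc}C)$ for all $r$, and $\max_{D\subseteq C}M(D)=\lambda(\operatorname{soc}C)$.*

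*Proof.* Every nonzero $v\in C$ has a nonzero multiple $w\in\operatorname{soc}C$, and $x^{\sigma(w)}$ divides $x^{\sigma(v)}$. This gives the first claim.

Clearly $d_r(C)\le d_r(\operatorname{soc}C)$. Suppose $C$ is socle-bounded and $D\subseteq C$. Then $\operatorname{soc}D\subseteq\operatorname{soc}C$, and
$$\sigma(\operatorname{soc}D)\le\sigma(D),\qquad M(D)\le\lambda(\operatorname{soc}D)=M(\operatorname{soc}D).$$
The other two claims follow. ∎

**Lemma 2.** *If $\sigma$ is modular, then each $R^n/Z_i$ is uniserial. In particular $\lambda(D/(D\cap Z_i))\le1$ for every semisimple code $D$.*

*Proof.* If $\sigma(v)_i\le\sigma(w)_i$, repeated use of modularity gives $v\in Rw+Z_i$. So the cyclic submodules of $R^n/Z_i$ form a chain, and hence all submodules do. A semisimple submodule of a uniserial module has length at most 1. ∎

**Lemma 3.** *Each of (H1) and (H2) implies that $C$ is socle-bounded. Under (H2) we also have $M(C)=\lambda(\operatorname{soc}C)$.*

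*Proof.* Both claims are clear if $C$ is semisimple.

If $R$ is a PIR, it is a product of chain rings, so $R^n$ is a direct sum of uniserial modules. If $\sigma$ is modular, $R^n$ embeds in $\bigoplus_iR^n/Z_i$. In either case, any code $D$ embeds in a direct sum $U_1\oplus\dots\oplus U_t$ of finite uniserial modules. Choose such an embedding with $t$ minimal.

Each $D\cap U_i$ is nonzero, since otherwise the summand $U_i$ could be dropped. Hence $\lambda(\operatorname{soc}D)\ge t$.

On the other hand, the modules $D\cap(U_1\oplus\dots\oplus U_i)$ filter $D$ with $t$ uniserial quotients. A uniserial module has $M\le1$. The function $M$ is subadditive on short exact sequences, because $-\otimes R/J$ is right exact. Therefore $M(D)\le t\le\lambda(\operatorname{soc}D)$.

Finally, over a PIR we have $J=(\alpha)$ for some $\alpha$. The kernel and cokernel of $\alpha:C\to C$ have the same length, so $\lambda(\operatorname{soc}C)=M(C)$. ∎

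For a code $D$ and an index $i$ with $\sigma(D)_i>0$, define the proper subcode
$$D^{(i)}=\{v\in D:\sigma(v)_i<\sigma(D)_i\}.$$
Call such an index *tight for $D$* if $\lambda(D/D^{(i)})=1$. An empty intersection of subcodes of $D$ means $D$.

**Lemma 4.** *Let $D$ be semisimple.*

1. *$D$ is systematic if and only if $\bigcap_{i\text{ tight}}D^{(i)}=0$.*
2. *If $D$ is systematic, so is every subcode of $D$.*
3. *If $\sigma$ is modular, then $D$ is systematic.*

*Proof.* (1) Let $r=\lambda(D)$. Suppose $v_1,\dots,v_r$ are as in the definition. No $v_j$ lies in the span of the others. So, taken in any order, they generate a composition series of $D$. Thus they generate $D$, and any $r-1$ of them generate a maximal subcode.

Choose $i_j$ at which $\sigma(v_j)$ exceeds $\bigvee_{h\ne j}\sigma(v_h)$. Then $\sigma(D)_{i_j}=\sigma(v_j)_{i_j}$. So $D^{(i_j)}$ contains every $v_h$ with $h\ne j$, but not $v_j$. Hence $i_j$ is tight. The chain
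$$D\supset D^{(i_1)}\supset D^{(i_1)}\cap D^{(i_2)}\supset\cdots$$
descends strictly $r$ times, so it reaches $0$.

Conversely, suppose the intersection is zero. Choosing indices one at a time, we find tight $i_1,\dots,i_r$ with $\bigcap_jD^{(i_j)}=0$. Any $r-1$ of these subcodes have nonzero intersection. Pick $0\ne v_j\in\bigcap_{h\ne j}D^{(i_h)}$. Then $v_j\notin D^{(i_j)}$, so
$$\sigma(v_j)_{i_j}=\sigma(D)_{i_j}>\sigma(v_h)_{i_j}\qquad(h\ne j).$$

(2) Let $N\subseteq D$ and let $i$ be tight for $D$. If $N\not\subseteq D^{(i)}$, then $\sigma(N)_i=\sigma(D)_i$. In that case $N^{(i)}=N\cap D^{(i)}$, and $i$ is tight for $N$. The intersection of these $N^{(i)}$ is $N\cap\bigcap_{i\text{ tight}}D^{(i)}=0$. Now apply (1).

(3) If $\sigma(D)_i>0$, then $D\cap Z_i\subseteq D^{(i)}\subsetneq D$. By Lemma 2, $i$ is tight and
$$D^{(i)}=D\cap Z_i. \tag{2.1}$$
These subcodes intersect in $0$. ∎

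## 3. A deletion–restriction argument

Fix a lifting $L$, given by a map $\varphi$. For a subcode $D\subseteq C$ put
$$Q(D)=K[y_1,\dots,y_m]/(y^{\varphi(v)}:0\ne v\in D).$$
Let $Y(D)$ be the Koszul complex of $y_1,\dots,y_m$ on $Q(D)$. An inclusion $D'\subseteq D$ induces a surjection $Q(D')\to Q(D)$, and hence a chain map $Y(D')\to Y(D)$.

Suppose subcodes $W_i\subseteq C$ are given for $i$ in a set $E\subseteq\{1,\dots,u\}$. For $F\subseteq E$ put $D_F=D\cap\bigcap_{i\in F}W_i$. Let $\mathcal K(D,E)$ be the total complex of
$$\cdots\to\bigoplus_{F\subseteq E,\,|F|=2}Y(D_F)\to\bigoplus_{F\subseteq E,\,|F|=1}Y(D_F)\to Y(D).$$
Here $Y(D_F)$ sits in column $|F|$, and the arrows are alternating sums of the maps $Y(D_F)\to Y(D_{F\setminus i})$. Write $H_j(D,E)$ for the homology of $\mathcal K(D,E)$.

These complexes compute the Betti numbers. The part of $T/L$ of $x$-degree $a$ is $x^aQ(C(a))$. Put $E_a=\{i:a_i>0\}$, and let $e_i$ be the $i$-th unit vector. The part of $x$-degree $a$ of the Koszul complex of all the variables on $T/L$ is $\mathcal K(C(a),E_a)$, formed with $W_i=C(a-e_i)$. Therefore
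$$\beta_{r,a}(L)=\dim_KH_r(C(a),E_a),\qquad\text{where } W_i=C(a-e_i). \tag{3.1}$$
If $D=C(a)$ satisfies $\sigma(D)=a$, then $W_i=D^{(i)}$ in (3.1).

Now let the $W_i$ be arbitrary again. Fix $i\in E$, and put $E'=E\setminus i$ and $D'=D\cap W_i$. Separate the sets $F$ that contain $i$ from those that do not. Up to signs, this identifies $\mathcal K(D,E)$ with the mapping cone of the natural map
$$\rho:\mathcal K(D',E')\to\mathcal K(D,E').$$
So there is an exact sequence
$$H_j(D',E')\to H_j(D,E')\to H_j(D,E)\to H_{j-1}(D',E'). \tag{3.2}$$

Call $L$ *admissible* if $H_j(Y(D))=0$ for all subcodes $D$ and all $j>\lambda(D)$.

**Lemma 5.** *Let $L$ be admissible.*

1. *If $D\subseteq W_i$ for some $i\in E$, then $H_j(D,E)=0$ for all $j$.*
2. *$H_j(D,E)=0$ for $j>\lambda(D)$.*
3. *The map $H_r(D,E\setminus i)\to H_r(D,E)$ is injective if $\lambda(D\cap W_i)<r$. It is bijective if $\lambda(D\cap W_i)<r-1$.*
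4. *If $\beta_{r,a}(L)\ne0$, then $a=\sigma(C(a))$ and $\lambda(C(a))\ge r$. In particular $b_r(L)\ge\bar d_r(C)$.*

*Proof.* (1) Here $D'=D$, so $\rho$ is an isomorphism and its cone is acyclic.

(2) Induct on $|E|$, for all $D$ simultaneously. The case $E=\emptyset$ is admissibility. Otherwise pick $i\in E$. If $D'=D$, use (1). If not, then $\lambda(D')\le\lambda(D)-1$. For $j>\lambda(D)$, both neighbours of $H_j(D,E)$ in (3.2) then vanish by induction.

(3) Apply (2) to the two outer terms of (3.2).

(4) If $\sigma(C(a))_i<a_i$ for some $i$, then $C(a)=C(a-e_i)$, and $\beta_{r,a}(L)=0$ by (3.1) and (1). The bound on the length follows from (3.1) and (2). ∎

## 4. Proofs of Theorems A and B

Take $L=I_C$, so that $m=0$. Then $Y(0)$ is $K$ in degree $0$, and $Y(D)=0$ for $D\ne0$. Hence $I_C$ is admissible. The complex $\mathcal K(D,E)$ has one basis element, in degree $|F|$, for each $F\subseteq E$ with $D_F=0$.

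**Lemma 6.** *Let $L=I_C$ and $r=\lambda(D)$.*

1. *If $\lambda(D\cap W_i)\ge r-1$ for all $i\in E$, then $H_j(D,E)=0$ for $j\ne r$.*
2. *Suppose $D\not\subseteq W_i$ for all $i\in E$. Put $G=\{i\in E:\lambda(D\cap W_i)=r-1\}$. Then $H_r(D,E)\ne0$ if and only if $D_G=0$.*

*Proof.* (1) Induct on $|E|$. The case $E=\emptyset$ is clear. Pick $i\in E$. By Lemma 5(1) we may assume $\lambda(D')=r-1$. Each $D'/(D'\cap W_h)$ embeds in $D/(D\cap W_h)$, so it has length at most 1. Thus the induction hypothesis applies to both $(D,E')$ and $(D',E')$. Now use (3.2).

(2) By Lemma 5(3), $H_r(D,G)\cong H_r(D,E)$, and $H_r(D,F)$ embeds in $H_r(D,E)$ for every $F\subseteq E$.

If $D_G\ne0$, then $\mathcal K(D,G)$ is the zero complex, so $H_r(D,E)=0$.

If $D_G=0$, choose $F\subseteq G$ with $|F|=r$ and $D_F=0$. Every proper subset $F'$ of $F$ has $D_{F'}\ne0$. So $\mathcal K(D,F)$ is a single copy of $K$ in degree $r$, and $H_r(D,E)\ne0$. ∎

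**Proof of Theorem B.** Part 1 follows from Lemma 1 and from Lemma 5(4) applied to $\operatorname{soc}C$.

For the equivalences in part 2 we may assume, by Lemma 1, that $C$ is semisimple.

(a)⇒(b). The weight $d_k(C)$ is finite, so $b_k(I_C)$ is finite. By part 1, $\operatorname{pd}S/I_C=k$.

(b)⇒(c). Choose $a$ with $\beta_{k,a}(I_C)\ne0$. By Lemma 5(4), $C(a)=C$ and $a=\sigma(C)$. By (3.1) and Lemma 6(2), the subcodes $C^{(i)}$ with $i$ tight intersect in $0$. So $C$ is systematic by Lemma 4(1).

(c)⇒(a). For $r>k$ both sides are infinite. Let $r\le k$, and choose $a$ with $\lambda(C(a))\ge r$ and $|a|$ minimal. Put $D=C(a)$. Minimality gives
$$|a|=d_r(C),\qquad a=\sigma(D),\qquad \lambda(D^{(i)})<r\ \text{ for all }i\in E_a.$$
By Lemma 4(2), $D$ is systematic. Since $D\ne0$, it has a tight index, and so $\lambda(D)=r$. Lemma 4(1), Lemma 6(2) and (3.1) now give $\beta_{r,a}(I_C)\ne0$. Thus $b_r(I_C)\le d_r(C)$, and part 1 gives equality.

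The last sentence of part 2 follows from Lemmas 1 and 3.

For part 3, suppose that $R^n$ is socle-bounded and $\operatorname{soc}R^n$ is systematic. Then every code $C$ is socle-bounded, and $\operatorname{soc}C$ is systematic by Lemma 4(2). Part 2 and Lemma 1 give the equalities.

Conversely, suppose the equalities hold. For every code $D\ne0$, the number $b_{M(D)}(I_D)$ is then finite. Hence
$$M(D)\le\operatorname{pd}S/I_D\le\lambda(\operatorname{soc}D),$$
so $R^n$ is socle-bounded. For $D=\operatorname{soc}R^n$ the outer terms are equal, so this code is systematic by part 2. ∎

**Proof of Theorem A.** By Lemma 3, $C$ is socle-bounded. By Lemma 4(3), $\operatorname{soc}C$ is systematic. Theorem B(2) and Lemma 1 give the formulas for $b_r(I_C)$ and for the projective dimension.

Put $k=\lambda(\operatorname{soc}C)$, and let $(x_i:i\in F)$ be a minimal prime of $I_C$. Then $\operatorname{soc}C\cap\bigcap_{i\in F}Z_i=0$, so $|F|\ge k$ by Lemma 2. Thus
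$$k\le\operatorname{ht}I_C\le\operatorname{pd}S/I_C=k,$$
and $S/I_C$ is Cohen–Macaulay.

If $R$ is a PIR, then $k=M(C)$ by Lemma 3. Conversely, suppose $M(C)=\lambda(\operatorname{soc}C)$ for all codes. Take for $C$ a local factor $R_1$ of $R$, placed in the first coordinate. Then $\lambda(\operatorname{soc}R_1)=1$. By Lemma 3, every ideal $D$ of $R_1$ has $M(D)\le1$, so it is principal. Hence $R$ is a PIR. ∎

## 5. Proof of Theorem C

Take $L=P_C$. For a subcode $D$ let $\operatorname{piv}D=\{p(v):0\ne v\in D\}$. The module $(D\cap C_j)/(D\cap C_{j-1})$ embeds in the simple module $C_j/C_{j-1}$. It is nonzero exactly when $j\in\operatorname{piv}D$. Hence
$$|\operatorname{piv}D|=\lambda(D),\qquad |D|=\prod_{j\in\operatorname{piv}D}q_j,\qquad Q(D)=K[y]/(y_j:j\in\operatorname{piv}D). \tag{5.1}$$
It follows that
$$\dim_KH_j(Y(D))=\binom{\lambda(D)}{j}. \tag{5.2}$$
In particular, $P_C$ is admissible.

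**Part 1.** Let $\Sigma=\{\sigma(D):D\subseteq C,\ \lambda(D)\ge r\}$. By Lemma 5(4), $\beta_{r,a}(P_C)\ne0$ implies $a\in\Sigma$.

Conversely, let $a$ be a minimal element of $\Sigma$, and put $D=C(a)$. Then $\lambda(D)\ge r$. By minimality, $\lambda(C(a-e_i))<r$ for all $i\in E_a$. Add the elements of $E_a$ one at a time and apply Lemma 5(3). This gives an injection
$$H_r(Y(D))=H_r(D,\emptyset)\hookrightarrow H_r(D,E_a).$$
The left side is nonzero by (5.2). So $\beta_{r,a}(P_C)\ne0$ by (3.1).

The two sets therefore have the same minimal elements, and $b_r(P_C)=\bar d_r(C)$. This number is finite exactly when $r\le\lambda(C)$, which gives the projective dimension.

**Part 2.** Apply part 1 to $\operatorname{soc}C$, and use Lemmas 1 and 3.

**Part 3.** Let
$$\mathcal N(x,y)=\sum_{r,a,c}(-1)^r\beta_{r,(a,c)}(P_C)\,x^ay^c.$$
This polynomial is the multigraded Hilbert series of $T/P_C$ multiplied by $\prod_i(1-x_i)\prod_j(1-y_j)$. By (5.1), the Hilbert series is
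$$\sum_{a}x^a\prod_{j\notin\operatorname{piv}C(a)}(1-y_j)^{-1}.$$
So in $\mathbb Z[y][[x]]$ we have
$$\mathcal N(x,y)=\prod_{i=1}^u(1-x_i)\sum_{a\in\mathbb N^u}x^a\prod_{j\in\operatorname{piv}C(a)}(1-y_j). \tag{5.3}$$
Substitute $y_j=1-q_j$. By (5.1), the right side becomes
$$\prod_i(1-x_i)\sum_a|C(a)|\,x^a=\prod_i(1-x_i)\sum_{v\in C}\ \sum_{a\ge\sigma(v)}x^a=\sum_{v\in C}x^{\sigma(v)}.$$

**Part 4.** By Lemma 2, each step of the chain
$$C\supseteq C\cap Z_1\supseteq C\cap Z_1\cap Z_2\supseteq\dots\supseteq0$$
has length at most 1. Delete repetitions to obtain a composition series. Relabel each step, and its $y$-variable, by the index $i$ at which it occurs. The pivot of $v$ is then the least $i$ with $\sigma(v)_i\ne0$. Take $W_i=C\cap Z_i$.

*Claim. If $\operatorname{piv}D\subseteq E$, then $H_j(D,E)=0$ for $j\ne\lambda(D)$.*

We induct on $|E|$. If $E=\emptyset$, then $D=0$ and (5.2) applies.

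Otherwise let $i=\max E$, $E'=E\setminus i$ and $D'=D\cap Z_i$. By Lemma 5(1) and Lemma 2 we may assume $\lambda(D')=\lambda(D)-1$. Since $\operatorname{piv}D'\subseteq E'$, the homology of $\mathcal K(D',E')$ is concentrated in degree $\lambda(D)-1$.

If $i\notin\operatorname{piv}D$, the induction hypothesis also applies to $(D,E')$, and (3.2) gives the claim.

If $i\in\operatorname{piv}D$, choose $w\in D$ with pivot $i$. Then $w\in Z_h$ for all $h<i$, so $w\in D_F$ for every $F\subseteq E'$. Comparing lengths gives $\operatorname{piv}D_F=\operatorname{piv}D'_F\sqcup\{i\}$. So the sequences
$$0\to Q(D'_F)\xrightarrow{\,y_i\,}Q(D'_F)\to Q(D_F)\to0$$
are exact. Thus $\rho$ is surjective, with kernel isomorphic to $\mathcal K(D',E')$. Hence $H_j(D,E)\cong H_{j-1}(D',E')$, which proves the claim.

Now fix $a$ and put $D=C(a)$. If $a\ne\sigma(D)$, all Betti numbers of both ideals in $x$-degree $a$ vanish by Lemma 5(4).

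If $a=\sigma(D)$, then $\operatorname{piv}D\subseteq E_a$. Also $C(a-e_i)=D\cap Z_i$ for $i\in E_a$, by (2.1). The claim and Lemma 6(1) show that $\beta_{r,a}(P_C)=\beta_{r,a}(I_C)=0$ for $r\ne\lambda(D)$.

Finally, (5.3) gives
$$\mathcal N(x,1,\dots,1)=\prod_i(1-x_i)\sum_{a:\,C(a)=0}x^a=\sum_{r,a}(-1)^r\beta_{r,a}(I_C)\,x^a.$$
Comparing coefficients of $x^a$ gives equality for $r=\lambda(D)$ as well. ∎

**Remark (ordinary grading).** The $y$-degrees of all shifts of $P_C$ are squarefree, because those of its generators are. So $|c|\le m$ whenever $\beta_{r,(a,c)}\ne0$. Apply Theorem C to the support $(m+1)\sigma$, and give every variable degree 1. If $s_r$ is the least shift in homological degree $r$, then $\bar d_r(C)=\lfloor s_r/(m+1)\rfloor$. Thus ordinary $\mathbb Z$-graded Betti numbers suffice.

**Remark (higher weight spectra).** Let $R=\mathbb F_q$. Set all $x_i=t$ and all $y_j=z$, and expand $\mathcal N=\sum_jA_j(t)(1-z)^j$. By (5.3),
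$$A_j(t)=(1-t)^u\sum_{a:\,\dim C(a)=j}t^{|a|}.$$
Counting the $r$-dimensional subspaces of each $C(a)$, as in part 3, gives
$$\sum_{D\subseteq C,\ \dim D=r}t^{|\sigma(D)|}=\sum_j{j\brack r}_qA_j(t).$$
So, for any support, the bigraded Betti numbers of the single ideal $P_C$ determine all higher weight spectra.

## 6. Proof of Theorem D

(1) Take $u=1$ and $\sigma(v)=1$ for all $v\ne0$. Every lifting has the form $L=x_1\mathfrak aT$ for a nonzero monomial ideal $\mathfrak a\subseteq K[y_1,\dots,y_m]$. By Hilbert's syzygy theorem, $\operatorname{pd}T/L\le\max(m,1)$. If $b_{\lambda(C)}(L)$ is finite and $\lambda(C)\ge2$, it follows that $m\ge\lambda(C)$.

(2) Define a support on $R$ with one coordinate for each ideal $N$ of $R$: put $\sigma(v)_N=0$ if $v\in N$, and $\sigma(v)_N=1$ otherwise.

Some local factor $R_1$ of $R$ has a non-principal ideal. Let $C$ be a minimal one. Then $M(C)\ge2$, and $M(D)\le1$ for every proper subcode $D$. So $d_2(C)=|\sigma(C)|$. For each $v\in C$, the coordinate $N=Rv$ shows that
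$$|\sigma(v)|<d_2(C).$$

Let $s$ generate the simple module $\operatorname{soc}R_1$. For every nonzero $v\in C$ we have $s\in Rv$, and so $\sigma(s)\le\sigma(v)$.

Let $L$ be any lifting. Its minimal generators are among the monomials attached to codewords. A minimal generator $g$ dividing the monomial attached to $s$ must therefore have $x$-degree $\sigma(s)$.

If $L=(g)$, then $b_2(L)=\infty$. Otherwise $L$ has another minimal generator $g'$, of $x$-degree $\sigma(v)$ for some nonzero $v\in C$. The syzygy between $g$ and $g'$ is nonzero and has $x$-degree $\sigma(s)\vee\sigma(v)=\sigma(v)$. Hence $b_2(L)\le|\sigma(v)|<d_2(C)$. In both cases $b_2(L)\ne d_2(C)$. ∎

## 7. Examples

**Rings covered by Theorem A.** The module $R^n$ carries a modular support if and only if $R$ is a subdirect product of chain rings. Necessity follows from Lemma 2, by restricting to one coordinate. Conversely, for such a ring $R^n$ embeds in a direct sum $\bigoplus_iU_i$ of uniserial modules. If $v_i$ denotes the component of $v$ in $U_i$, then $\sigma(v)_i=\lambda(Rv_i)$ is a modular support.

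For example, let $R=\mathbb F_q[s,t]/(s,t)^e$ with $2\le e\le q+1$. This is not a PIR. For each point $(\alpha:\gamma)\in\mathbb P^1(\mathbb F_q)$, map $R$ onto $\mathbb F_q[z]/(z^e)$ by $(s,t)\mapsto(\alpha z,\gamma z)$. These maps are jointly injective, because a nonzero binary form of degree at most $q$ cannot vanish at $q+1$ points.

So Theorem A applies to all codes over $R$, whereas Theorem GR covers only the semisimple ones. For $C=R^n$ the projective dimension is $en$, while $M(C)=n$.

**Non-modular supports covered by Theorem B.** Let $\tau$ be any non-modular support on $\mathbb F_q^n$, and let $\sigma^H$ be the Hamming support. Then $\sigma=(\sigma^H,\tau)$ is not modular. The unit vectors show that $\mathbb F_q^n$ is systematic. So the conclusion of Theorem GR holds for every code.

**A case where $I_C$ is not enough.** On $\mathbb F_q^3$, let $\sigma(v)\in\mathbb N$ be the position of the last nonzero entry of $v$, with $\sigma(0)=0$. The codes $\langle e_1,e_2\rangle$ and $\langle e_1,e_3\rangle$ both have $I_C=(x)$, but their second weights are $2$ and $3$. With $C_1=\langle e_1\rangle$, their pivot ideals are $(xy_1,x^2y_2)$ and $(xy_1,x^3y_2)$. These have $b_2=2$ and $b_2=3$.

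**Metrics covered by Theorem C.** The theorem applies to the Hamming support over any $R$, to poset supports, and to the block supports of additive codes. None of these is modular in general.

It also applies to arbitrary $\mathbb F_q$-linear matrix codes $C\subseteq\mathbb F_q^{\ell\times s}$. For $h\in\mathbb F_q^s$, put $\sigma(X)_h=1$ if $Xh\ne0$, and $\sigma(X)_h=0$ otherwise. Then $|\sigma(D)|=q^s-q^{s-w(D)}$, where $w(D)$ is the dimension of the sum of the row spaces of the matrices in $D$. Hence, for $r\le\dim C$,
$$b_r(P_C)=q^s-q^{s-w_r},\qquad w_r=\min\{w(D):D\subseteq C,\ \dim D=r\}.$$
The $w_r$ are the generalized matrix weights of Martínez-Peñas and Matsumoto [MM]. Unlike in [JPV], no linearity over an extension field is needed.
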